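\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath,braket,fullpage}

\title{Zonal Spherical Functions in Type $C$ Using \\ Bethe Vectors for Bosonic Six-Vertex Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\vac}{\ket{\varnothing}}
\newcommand{\ZB}{\mathcal{Z}(\mathcal{B}_\lambda)}

\begin{document}

\begin{abstract}
Brubaker, Grodzicki and Schultz showed that a solvable bosonic six-vertex model with u-turn bends can represent the type $C$ zonal spherical function exactly when the rank is at most $3$. We deduce both directions from one two-term recursion, valid in every rank. The proof needs no classification of bend weights and no enumeration of states, and it shows that the obstruction in higher rank persists without solvability.
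\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many special functions attached to root systems are partition functions of lattice models. A state of such a model is a family of paths on a grid, its weight is a product of local Boltzmann weights, and the partition function is the sum of the weights of all states. The model is called ``bosonic'' if several paths may share a vertical edge. For the hyperoctahedral group $W=S_r\ltimes\{\pm1\}^r$, one uses $2r$ rows joined in pairs by u-turn bends, as in \cite{Kuperberg}. Paths enter at the bottom, in the columns given by a dominant weight $\lambda=(\lambda_1\geqslant\cdots\geqslant\lambda_r\geqslant0)$, and end at the bends. We write $\ZB$ for the resulting partition function. Full definitions are in Sections~\ref{sec:A} and~\ref{sec:BC}.

The function to be represented is Macdonald's zonal spherical function in type $C$. Throughout, we work over $\mathbb{F}=\mathbb{C}(q,x_1,\ldots,x_r)$ and write
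\[ \bar y=y^{-1},\qquad f(t)=\frac{t-q}{t-1},\qquad c_\lambda(q)=\prod_{k\geq0}\prod_{i=1}^{m_k(\lambda)}\frac{1-q^i}{1-q}, \]
where $m_k(\lambda)$ is the number of parts of $\lambda$ equal to $k$. In the normalization of \cite[Sections 6 and 7]{BGS}, the spherical function is
\begin{equation}\label{eq:P}
P_\lambda(\boldsymbol{x};q)=\frac{1}{c_\lambda(q)}\sum_{\sigma\in W}\sigma\Bigl(\boldsymbol{x}^\lambda\prod_{i<j}f(x_i/x_j)\prod_{i\leq j}f(x_ix_j)\Bigr).
\end{equation}

In type $A$, the corresponding function is the Hall-Littlewood polynomial, and Tsilevich \cite{Tsilevich} obtained it from a bosonic model in every rank. Wheeler and Zinn-Justin \cite{WZJ} treated hyperoctahedral Hall-Littlewood polynomials by placing two extra columns beside the bends. Van Diejen and Emsiz \cite{vDE} studied them using Sklyanin's Bethe ansatz for open systems \cite{Sklyanin}. Brubaker, Grodzicki and Schultz \cite{BGS} asked whether a suitable choice of bend weights makes the extra columns unnecessary, and found that the answer depends on the rank. We give a short proof of their theorem, in the following form.

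\begin{maintheorem}
Give the tetravalent vertices of the rank $r$ model $\mathcal{B}_\lambda$ the bosonic, trigonometric six-vertex weights.
\begin{itemize}
\item If $r\leq3$, there are bend weights, monomial in the spectral parameters, for which the model is solvable and $\ZB=P_\lambda(\boldsymbol{x};q)$ for every dominant $\lambda$. For $r=2,3$, such weights necessarily vary from one bend to another.
\item If $r\geq4$, no bend weights in $\mathbb{F}$, solvable or not, give $\ZB=P_\lambda(\boldsymbol{x};q)$ for every dominant $\lambda$. This remains true if each $P_\lambda$ is rescaled by an arbitrary $N_\lambda\in\mathbb{C}(q)^\times$.
\end{itemize}
\end{maintheorem}

The only earlier proof we know is that of \cite{BGS}. It solves the fish and caduceus relations case by case, classifies the solvable weights in each rank, and evaluates partition functions with a factorizing $F$-matrix. In rank three, the evaluation rests on the cancellation of a sum over nineteen states. We argue in the opposite direction, from the function to the boundary. The rectangular lattices with the various left boundaries give linearly independent functions of $\lambda$, so $P_\lambda$ has at most one expansion in terms of them. A recursion produces this expansion, and it remains to see whether its coefficients factor over the bends. The same independence shows that solvability follows from the symmetry of $P_\lambda$.

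Section~\ref{sec:A} recalls the only two results that we quote, the type $A$ formula and the RTT relation, both of which are also starting points of \cite{BGS}. Section~\ref{sec:BC} introduces the bends and shows that symmetry implies solvability. The recursion is proved in Section~\ref{sec:rec}. It is applied to $r\leq3$ in Section~\ref{sec:low} and to $r\geq4$ in Section~\ref{sec:high}.

Several ingredients come from earlier work. The weights in Section~\ref{sec:low} are among those found in \cite{BGS}. The closing contradiction in Section~\ref{sec:high} also appears in the proof of \cite[Proposition 8.1]{BGS}, where it is reached through the caduceus relations. Lemma~\ref{le:action} is the basic computation of the algebraic Bethe ansatz \cite[Chapter VII]{KBI}. Our recursion is a variant of the ``boundary-bulk decomposition'' for open spin chains (\cite{Wang}, \cite[Proposition 3.4]{KKMNST}). In that setting the unwanted terms of the Bethe ansatz cancel. Here they do not, and what is left over accounts for the theorem.

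\section{Bethe Vectors for Cartan Type $A$}\label{sec:A}

Our lattices have columns $0,1,2,\ldots$ from left to right, and paths travel up and to the left. Each edge is labeled by the number of paths on it. This number is $0$ or $1$ on a horizontal edge and is unrestricted on a vertical edge. A vertex in a row with spectral parameter $y$ has the weight shown in Figure~\ref{fig:weights}.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
(left, right) & $(0,0)$ & $(1,1)$ & $(0,1)$ & $(1,0)$\\ \hline
(bottom, top) & $(m,m)$ & $(m,m)$ & $(m-1,m)$ & $(m+1,m)$\\ \hline
weight & $1$ & $y$ & $1-q^m$ & $y$\\ \hline
\end{tabular}
\caption{Weights of the tetravalent vertices}\label{fig:weights}
\end{figure}

Let $V$ be the space of $\mathbb{F}$-valued functions on partitions, where parts equal to zero are counted as parts. Let $\vac\in V$ be the indicator function of the partition with no parts. For $\epsilon\in\{0,1\}$, define the row operator $\bT_\epsilon(y)$ by
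\[ (\bT_\epsilon(y)v)(\lambda)=\sum_\mu \mathrm{wt}_\epsilon(\lambda,\mu;y)\,v(\mu). \]
Here $\mathrm{wt}_\epsilon(\lambda,\mu;y)$ is the weight of the row with bottom labels $m_k(\lambda)$, top labels $m_k(\mu)$, leftmost label $\epsilon$, and no paths far to the right. It is zero if there is no such row, so the sum is finite. Put
\[ \ba(y)=\bT_0(y),\qquad \bb(y)=\bar y\,\bT_1(y), \]
and note that $\ba(y)\vac=\vac$.

\begin{theorem}[\cite{Tsilevich}; \cite{WZJ}, Section 3]\label{thm:A}
The function $\bb(z_1)\cdots\bb(z_n)\vac$ is supported on partitions $\lambda$ with $n$ parts, where its value is the Hall-Littlewood polynomial
\[ \frac{1}{c_\lambda(q)}\sum_{\sigma\in S_n}\sigma\Bigl(\boldsymbol{z}^\lambda\prod_{i<j}f(z_i/z_j)\Bigr). \]
\end{theorem}

This is the tableau formula \cite[III (5.11$'$)]{Macdonald} written in terms of paths. Next, consider a crossing of two rows. On its left, the lower row has parameter $z$ and the upper row has parameter $y$. Its weights are the entries of the trigonometric $R$-matrix
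\[ R(y,z)=\begin{pmatrix}1&0&0&0\\0&1-g&qg&0\\0&g&1-qg&0\\0&0&0&1\end{pmatrix},\qquad g=\frac{z-y}{z-qy}=\frac{1}{f(z/y)}. \]
The first matrix index is the pair of labels (lower, upper) on the left of the crossing, in the order $00,01,10,11$. The second is the pair on the right.

\begin{proposition}[RTT relation; \cite{BogBull}; \cite{WZJ}, Section 2]\label{prop:RTT}
These weights satisfy the Yang-Baxter equation, and hence
\[ \bT_\alpha(z)\bT_\beta(y)=\sum_{\gamma,\delta}R(y,z)_{\alpha\beta,\gamma\delta}\,\bT_\gamma(y)\bT_\delta(z). \]
\end{proposition}

The cases $\alpha\beta=00$ and $11$ say that the $\ba$'s commute with each other, as do the $\bb$'s. Since $(1-qg)y=(1-g)z$, the case $\alpha\beta=10$ reads
\begin{equation}\label{eq:exchange}
\ba(y)\bb(z)=f(z/y)\,\bb(z)\ba(y)+\bigl(1-f(z/y)\bigr)\,\bb(y)\ba(z).
\end{equation}

For a subset $S$ of $X=\{\bar x_1,x_1,\ldots,\bar x_r,x_r\}$, define the \emph{Bethe vector} $\ket{S}=\prod_{z\in S}\bb(z)\vac$. We need these vectors to be linearly independent. We prove slightly more, in order to allow for any normalization of $P_\lambda$.

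\begin{lemma}\label{le:indep}
Let $v=\sum\alpha_S\ket{S}$ and $v'=\sum\alpha'_S\ket{S}$ be sums over the $n$-element subsets of $X$, with coefficients in $\mathbb{F}$. Suppose that for each $\lambda$ with $n$ parts, $v(\lambda)=N_\lambda v'(\lambda)$ for some $N_\lambda\in\mathbb{C}(q)^\times$. Then there is a single $N\in\mathbb{C}(q)^\times$ with $\alpha_S=N\alpha'_S$ for all $S$. In particular, the Bethe vectors are linearly independent over $\mathbb{F}$.
\end{lemma}

\begin{proof}
Take $\lambda=(M^n,\ldots,M^2,M)$ with $M\geq3$. By Theorem~\ref{thm:A},
\[ \sum_S\ \sum_{\text{orderings }\boldsymbol{z}\text{ of }S}\boldsymbol{z}^\lambda\cdot(\alpha_S-N_\lambda\alpha'_S)\prod_{i<j}f(z_i/z_j)=0. \]
Multiply by a common denominator, chosen independently of $M$. The factor accompanying each $\boldsymbol{z}^\lambda$ becomes a polynomial in $\mathbb{C}(q)[x_1,\ldots,x_r]$ whose degree is bounded independently of $M$. The $\boldsymbol{z}^\lambda$ are $M$-th powers of Laurent monomials. They are distinct, because base $M$ expansions with digits $0,\pm1$ are unique. So once $M$ exceeds the degree bound, no two summands have a monomial in common, and each must vanish. For the last assertion take all $\alpha'_S=0$, and note that Bethe vectors with different $|S|$ have disjoint supports.
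\end{proof}

\begin{lemma}\label{le:action}
For $S\subset X$ and $u\in X\setminus S$,
\[ \ba(u)\ket{S}=\prod_{z\in S}f(z/u)\ket{S}+\sum_{z\in S}\bigl(1-f(z/u)\bigr)\prod_{y\in S\setminus z}f(y/z)\;\bb(u)\ket{S\setminus z}. \]
\end{lemma}

\begin{proof}
Moving $\ba$ to the right by \eqref{eq:exchange} gives a combination of the vectors displayed. By Lemma~\ref{le:indep}, the coefficients do not depend on how we order the $\bb$'s. To obtain $\ket{S}$, we must choose the first term of \eqref{eq:exchange} at every step. To find the coefficient of the vector omitting $z$, place $\bb(z)$ leftmost. We must then choose the second term at the first step, and the first term at all later steps.
\end{proof}

\section{Models with Bends for Cartan Types $B$ and $C$}\label{sec:BC}

The model $\mathcal{B}_\lambda$ has columns $0,\ldots,\lambda_1$ and $2r$ rows, whose parameters from bottom to top are
\[ (y_1,\ldots,y_{2r})=(\bar x_1,x_1,\ldots,\bar x_r,x_r). \]
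The bottom edge of column $k$ has label $m_k(\lambda)$, and the top and right boundaries are empty. On the left, bend $j$ joins the rows $\bar x_j$ and $x_j$. As in \cite{BGS}, its weight is called $A_j$, $B_j$, $C_j$ or $D_j$ according as its labels (lower, upper) are $00$, $10$, $01$ or $11$. We allow these weights to be any elements of $\mathbb{F}$, independent of $\lambda$.

For a sequence $\epsilon\in\{0,1\}^{2r}$ of labels along the left edge, let $K_\epsilon$ be the product of the $r$ bend weights, and let $|\epsilon|=\sum\epsilon_i$. Sorting the states by $\epsilon$ gives $\ZB=\bZ(\lambda)$, where
\begin{equation}\label{eq:Z}
\bZ=\sum_{|\epsilon|=r}K_\epsilon w_\epsilon,\qquad w_\epsilon=\bT_{\epsilon_1}(y_1)\cdots\bT_{\epsilon_{2r}}(y_{2r})\vac.
\end{equation}
More generally, let $X_j=\{\bar x_j,x_j,\ldots,\bar x_r,x_r\}$, and call $\bT_{\epsilon_{2j-1}}(y_{2j-1})\cdots\bT_{\epsilon_{2r}}(y_{2r})\vac$ a \emph{word on $X_j$}. Its \emph{type} is $(n_j,\ldots,n_r)$, where $n_i=\epsilon_{2i-1}+\epsilon_{2i}$ counts the paths ending at bend $i$.

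\begin{lemma}\label{le:basis}
The words on $X_j$ form a basis for the span of the $\ket{S}$ with $S\subseteq X_j$. A word on $X_j$ with $n_j\neq0$ involves only those $\ket{S}$ for which $S$ contains $x_j$ or $\bar x_j$.
\end{lemma}

\begin{proof}
Apply the factors of a word from right to left. A factor $\bT_1(y)$ sends $\ket{S}$ to $y\ket{S\cup y}$. By Lemma~\ref{le:action}, a factor $\bT_0(y)$ either keeps $S$, with a nonzero coefficient, or replaces one element of $S$ by $y$, which belongs to a lower row. So the word is a nonzero multiple of $\ket{\{y_i:\epsilon_i=1\}}$, plus terms in which some elements have moved to lower rows within $X_j$. This gives the second assertion. It also shows that the transition matrix is triangular with nonzero diagonal, so the first assertion follows from Lemma~\ref{le:indep}.
\end{proof}

Let $s\in W$ be an inversion $x_j\leftrightarrow\bar x_j$ or a transposition $x_j\leftrightarrow x_{j+1}$, acting on $\mathbb{F}$ and so on $V$. It permutes the row parameters. For an inversion, the permutation is realized by one crossing of the two rows at bend $j$ (the ``fish''). For a transposition, it is realized by the four crossings that carry the rows at bend $j$ past those at bend $j+1$ (the ``caduceus''). Let $R_s$ be the corresponding product of $R$-matrices, indexed by $\{0,1\}^{2r}$. It preserves $|\epsilon|$.

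\begin{definition}\label{def:solvable}
The model is {\bf solvable} if for each such $s$ there is an $F_s\in\mathbb{F}$ with
\begin{equation}\label{eq:solvable}
\sum_\epsilon K_\epsilon\,(R_s)_{\epsilon,\eta}=F_s\cdot s(K_\eta)\qquad\text{whenever }|\eta|=r.
\end{equation}
\end{definition}

\begin{remark*}
Equation \eqref{eq:solvable} is the local fish or caduceus relation multiplied by the weights of the remaining bends, for all labels that $r$ paths can produce. This is how the caduceus relations are imposed in \cite{BGS}; see the start of Section 6 and the proof of Proposition 7.1 there. That paper also requires monomial weights that satisfy the fish relation in the same ``regime'' at every bend. The weights in Section~\ref{sec:low} meet these requirements, and Section~\ref{sec:high} assumes no form of solvability.
\end{remark*}

Baxter's train argument derives symmetry from solvability. With Lemma~\ref{le:basis} it can be reversed.

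\begin{proposition}\label{prop:solvable}
If $\ZB$ is $W$-invariant for every $\lambda$, then the model is solvable, with all $F_s=1$.
\end{proposition}

\begin{proof}
Applying Proposition~\ref{prop:RTT} once for each crossing gives $w_\epsilon=\sum_\eta(R_s)_{\epsilon,\eta}\,s(w_\eta)$. Therefore
\[ \sum_{|\eta|=r}\Bigl(\sum_\epsilon K_\epsilon(R_s)_{\epsilon,\eta}\Bigr)s(w_\eta)=\bZ=s(\bZ)=\sum_{|\eta|=r}s(K_\eta)\,s(w_\eta). \]
Since $s$ is a field automorphism, the $s(w_\eta)$ are linearly independent by Lemma~\ref{le:basis}. Now compare coefficients.
\end{proof}

\section{A General Recursion for the Spherical Function}\label{sec:rec}

A \emph{signing} of $I\subseteq[1,r]$ is a set $S=\{z_i:i\in I\}$ with each $z_i\in\{x_i,\bar x_i\}$. Put $\omega(S)=\prod_{i\leq k}f(z_iz_k)$. If $u=x_j^{\pm1}$ with $j\notin I$, then
\begin{equation}\label{eq:omega}
\omega(S\cup u)=\omega(S)\,f(u^2)\prod_{y\in S}f(yu).
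\end{equation}
Define
\[ \Psi_j=\sum_{\substack{S\text{ a signing}\\ \text{of }[j,r]}}\omega(S)\ket{S},\qquad
\Phi_j=\sum_{k=j}^r\ \sum_{\substack{S\text{ a signing}\\ \text{of }[j,r]\setminus k}}\omega(S)\prod_{y\in S}f(yx_k)f(y\bar x_k)\ket{S}, \]
so that $\Psi_{r+1}=\Phi_r=\vac$ and $\Phi_{r+1}=0$. In \eqref{eq:P}, the product $\prod_{i\leq j}f(x_ix_j)$ is symmetric. Summing first over $S_r$ by Theorem~\ref{thm:A}, and then over signs, we find
\begin{equation}\label{eq:PsiP}
P_\lambda(\boldsymbol{x};q)=\Psi_1(\lambda).
\end{equation}

To expand $\Psi_1$ in words, we use three operators on the pair of rows at bend $j$. They bring zero, one and two paths to that bend, respectively:
\[ \bE_j=\ba(\bar x_j)\ba(x_j),\qquad \bU_j=\ba(\bar x_j)\bb(x_j)+q\,\bb(\bar x_j)\ba(x_j),\qquad \bG_j=\bb(\bar x_j)\bb(x_j). \]

\begin{theorem}\label{thm:rec}
Let $d=q^3-q$. For $1\leq j\leq r$,
\[ \Psi_j=\bU_j\Psi_{j+1}+d\,\bG_j\Phi_{j+1}. \]
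\end{theorem}

We first record an identity of rational functions in two variables. For a function $\varphi$ of $z$, write $[\varphi]_z=f(z^2)\varphi(z)+f(\bar z^2)\varphi(\bar z)$. Since $f(z^2)=(z-q\bar z)/(z-\bar z)$, we have
\begin{equation}\label{eq:moments}
[1]_z=1+q,\qquad [\bar z]_z=q(z+\bar z).
\end{equation}

\begin{lemma}\label{le:scalar}
Let $h(u)=[1-f(z/u)]_z$. Then $h(u)=f(uz)f(u\bar z)-q^2$ and $[h(\bar u)]_u=-d$.
\end{lemma}

\begin{proof}
Put $\Delta=\bar u(u-z)(u-\bar z)=u+\bar u-z-\bar z$. As $1-f(z/u)=(1-q)u/(u-z)$,
\[ h(u)=\frac{(1-q)u}{z-\bar z}\left(\frac{z-q\bar z}{u-z}-\frac{\bar z-qz}{u-\bar z}\right)=(1-q)\,\frac{(1+q)u-q(z+\bar z)}{\Delta}. \]
Adding $q^2$ gives $\bigl(u-q(z+\bar z)+q^2\bar u\bigr)/\Delta=f(uz)f(u\bar z)$. Since $\Delta$ is invariant under $u\leftrightarrow\bar u$, \eqref{eq:moments} gives
\[ [h(\bar u)]_u=(1-q)\,\frac{(1+q)q(u+\bar u)-q(1+q)(z+\bar z)}{\Delta}=q-q^3.\qedhere \]
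\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
By \eqref{eq:exchange} and the identity $1+q-f(x_j^2)=f(\bar x_j^2)$ from \eqref{eq:moments},
\begin{equation}\label{eq:U}
\bU_j=\sum_{u=x_j^{\pm1}}f(u^2)\,\bb(u)\ba(\bar u).
\end{equation}
Apply this to $\Psi_{j+1}$, and expand the action of $\ba(\bar u)$ by Lemma~\ref{le:action}. By \eqref{eq:omega}, the first term in that lemma contributes exactly $\Psi_j$. Each remaining term removes some $z=x_k^{\pm1}$ with $k>j$, leaving a signing $S$ of $[j+1,r]\setminus k$. By \eqref{eq:omega} again, that term equals
\[ f(u^2)f(z^2)\bigl(1-f(uz)\bigr)\cdot\omega(S)\prod_{y\in S}f(yz)f(y\bar z)\;\bG_j\ket{S}. \]
Fix $k$ and $S$. The expression after the dot is the same for all four choices of $(u,z)$. The factors before the dot add up to $[h(\bar u)]_u=-d$. Hence $\bU_j\Psi_{j+1}=\Psi_j-d\,\bG_j\Phi_{j+1}$.
\end{proof}

\section{Solvable Models of Rank at Most Three}\label{sec:low}

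In low rank, the recursion can be written out in full and the bend weights read from it.

\begin{theorem}\label{thm:low}
Let $r\leq3$. Take $B_j=qx_j$ and $C_j=\bar x_j$ at every bend, and take the other weights as follows:
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
 & r=1 & r=2 & r=3\\ \hline
(A_1,\ldots,A_r) & (0) & (0,1) & (0,1,q^2)\\ \hline
(D_1,\ldots,D_r) & (0) & (d,0) & (d,q^{-2}d,0)\\ \hline
\end{array} \]
Then $\ZB=P_\lambda(\boldsymbol{x};q)$ for every dominant $\lambda$, and the model is solvable.
\end{theorem}

For rank three we need the expansion of $\Phi_2$ in words.

\begin{lemma}\label{le:Phi}
If $r=3$, then $\Phi_2=(\bE_2\bU_3+q^2\bU_2\bE_3)\vac$.
\end{lemma}

\begin{proof}
For $z=x_3^{\pm1}$, two applications of Lemma~\ref{le:action} give
\[ \bE_2\ket{z}=f(zx_2)f(z\bar x_2)\ket{z}+\sum_{u=x_2^{\pm1}}f(u^2)\bigl(1-f(z/u)\bigr)\ket{u}, \]
where the coefficient of $\ket{u}$ is found by writing $\bE_2=\ba(\bar u)\ba(u)$. Multiply by $f(z^2)$ and sum over $z$. By \eqref{eq:U} and Lemma~\ref{le:scalar}, we obtain
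\[ \bE_2\bU_3\vac=\sum_{z=x_3^{\pm1}}f(z^2)f(zx_2)f(z\bar x_2)\ket{z}+\sum_{u=x_2^{\pm1}}f(u^2)\bigl(f(ux_3)f(u\bar x_3)-q^2\bigr)\ket{u}. \]
The right side is $\Phi_2-q^2\bU_2\vac$, and $\vac=\bE_3\vac$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Theorem~\ref{thm:rec} and Lemma~\ref{le:Phi} give
\[ \Psi_1=\begin{cases}
\bU_1\vac & \text{if }r=1,\\
(\bU_1\bU_2+d\,\bG_1\bE_2)\vac & \text{if }r=2,\\
(\bU_1\bU_2\bU_3+d\,\bU_1\bG_2\bE_3+d\,\bG_1\bE_2\bU_3+q^2d\,\bG_1\bU_2\bE_3)\vac & \text{if }r=3.
\end{cases} \]
With our choice of $B_j$ and $C_j$, bend $j$ and its two rows act by $A_j\bE_j+\bU_j+D_j\bG_j$. Multiply these operators and keep the terms with $r$ paths, as in \eqref{eq:Z}. The weights in the table produce exactly the expressions above. So $\bZ=\Psi_1$, and $\ZB=P_\lambda$ by \eqref{eq:PsiP}. Since $P_\lambda$ is $W$-invariant, the model is solvable by Proposition~\ref{prop:solvable}.
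\end{proof}

\begin{remark*}
These weights satisfy the fish relation at each bend separately. For one path, cancel the nonzero weights $C_i$ of the other bends from \eqref{eq:solvable}. For zero or two paths, use that $A_j$ and $D_j$ do not involve $x_j$. Every bend has $B_j=qx_j^2C_j$, so the model is uniform in regime 2(b) in the terminology of \cite{BGS}. If one wants coefficients that are polynomial in $q$ when $r=3$, one multiplies the four weights at bend $2$ by $q$. This multiplies every $\ZB$ by $q$. The same kind of overall constant is present in \cite[Theorem 7.2]{BGS}.
\end{remark*}

\section{Models of Higher Rank}\label{sec:high}

We return to arbitrary rank and arbitrary bend weights in $\mathbb{F}$. The recursion forces some products of bend weights to vanish and prevents others from vanishing.

\begin{theorem}\label{thm:high}
Suppose that for each dominant $\lambda$ we have $\ZB=N_\lambda P_\lambda(\boldsymbol{x};q)$ with $N_\lambda\in\mathbb{C}(q)^\times$. Then
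\[ A_jD_{j+1}=0\quad\text{and}\quad D_jA_{j+1}\neq0\qquad\text{for }1\leq j<r. \]
\end{theorem}

\begin{proof}
By Lemma~\ref{le:basis}, $\bZ$ is a combination of Bethe vectors, necessarily with $|S|=r$. So \eqref{eq:PsiP} and Lemma~\ref{le:indep} give $\bZ=N\Psi_1$ with $N\neq0$. Thus $K_\epsilon\neq0$ exactly when $w_\epsilon$ occurs in the expansion of $\Psi_1$ in the basis of words. Iterating Theorem~\ref{thm:rec}, we have
\begin{equation}\label{eq:iterate}
\Psi_1=\bU_1\cdots\bU_r\vac+d\sum_{j=1}^{r-1}\bU_1\cdots\bU_{j-1}\bG_j\Phi_{j+1}.
\end{equation}
Expand each $\Phi_{j+1}$ in words on $X_{j+1}$, using Lemma~\ref{le:basis}. The first term of \eqref{eq:iterate} consists of words of type $(1^r)$. The $j$-th summand consists of words whose type begins with $(1^{j-1},2)$. In particular, different terms cannot cancel.

Words of type $(1^r)$ occur, so each bend has $B_i\neq0$ or $C_i\neq0$. No word of type $(1^{j-1},0,2,1^{r-j-1})$ occurs. It follows that $A_jD_{j+1}=0$.

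On the other hand, the terms with $k=j+1$ in the definition of $\Phi_{j+1}$ are nonzero multiples of Bethe vectors containing neither $x_{j+1}$ nor $\bar x_{j+1}$. By Lemma~\ref{le:basis}, some word with $n_{j+1}=0$ must occur in $\Phi_{j+1}$. Hence a word with $(n_j,n_{j+1})=(2,0)$ occurs in $\Psi_1$, and $D_jA_{j+1}\neq0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:low} supplies the weights for $r\leq3$. For $r=2,3$, Theorem~\ref{thm:high} gives $A_1D_2=0\neq D_1A_2$. So the weights at bends $1$ and $2$ cannot be the same functions of their spectral parameters.

If $r\geq4$, Theorem~\ref{thm:high} requires $D_1A_2\neq0$, $D_3A_4\neq0$ and $A_2D_3=0$, which is impossible.
\end{proof}

\end{document}
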